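\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\is}{is}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Increasing subsequences and prescribed descents]
{Longest increasing subsequences of snakes \\ and of permutations with prescribed descents}
\author{Claude}
\date{Autonomous unpublished manuscript}

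\begin{document}

\begin{abstract}
Euler and Springer numbers count alternating permutations and snakes, which form the largest descent
classes in types $A$ and $B$. Many statistics on these objects have explicit generating functions. The
length of the longest increasing subsequence is less well understood, especially on a general descent class.

We find the limit law of this length for a uniform permutation of size $n$ whose ascents and descents are
prescribed at arbitrary positions, when the typical run is short compared with $\sqrt n$. If all runs stay
below $(1-\epsilon)\sqrt n$, the law is that of Tracy and Widom, and the first rows of the
Robinson--Schensted shape converge to the Airy process. The constant $1$ is sharp: ascending runs of length
close to $\sqrt n$ give the laws of Baik, Ben Arous and P\'ech\'e, and longer ones give the largest
eigenvalue of a finite Gaussian matrix. The proofs rest on an approximate product formula for ribbon Schur
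functions, which is uniform in the ribbon.
\end{abstract}

\maketitle

\section{Introduction}

The functions $\tan x+\sec x$ and $(\cos x-\sin x)^{-1}$ are the exponential generating functions of the
Euler numbers and of the Springer numbers. The former count alternating permutations. The latter count the
snakes of Arnol'd~\cite{Arn}, {\it i.e.} signed permutations such that $0<\pi_1>\pi_2<\cdots$. In both
cases, the objects form a largest descent class of a Coxeter group~\cite{Spr}. Hoffman~\cite{Hof} refined
the Springer numbers by the derivative polynomials $Q_n(t)$, given by
\begin{equation}\label{defQ}
 \sum_{n\geq0}Q_n(t)\frac{x^n}{n!}=\frac{\sec x}{1-t\tan x},
\end{equation}
and Josuat-Verg\`es~\cite{JV} used these polynomials and their analogs to enumerate snakes and related
objects by sign changes, cycles and crossings.

Here we consider a statistic of another kind, the length $\is(\pi)$ of the longest increasing subsequence.
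For a uniform $\pi\in\mathfrak S_n$, Baik, Deift and Johansson~\cite{BDJ} proved that
$(\is(\pi)-2\sqrt n)/n^{1/6}$ converges to the Tracy--Widom law of the Gaussian unitary ensemble (GUE).
More generally, the first rows of the Robinson--Schensted shape converge to the Airy point process
\cite{BOO,Joh,Ok1}. It is natural to ask what remains of this when $\pi$ is an alternating permutation, a
snake, or an element of any other descent class.

A {\it pattern} of size $n$ is a word $u\in\{\A,\D,*\}^{n-1}$. Let $\mathfrak S(u)$ be the set of
$\pi\in\mathfrak S_n$ such that $\pi_i<\pi_{i+1}$ whenever $u_i=\A$, and $\pi_i>\pi_{i+1}$ whenever
$u_i=\D$. Descent classes correspond to patterns without $*$. The {\it runs} of $u$ are its maximal
factors $\A^\alpha$ (ascending) and $\D^\beta$ (descending). We denote their lengths by
$\alpha_1,\alpha_2,\dots$ and $\beta_1,\beta_2,\dots$, and we put $\nu=n-\sum\alpha_i-\sum\beta_j$ and
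\begin{equation}\label{defPhi}
 \Phi(z)=\frac1z+\nu z+\sum_i\frac{\alpha_iz}{1-\alpha_iz}+\sum_j\frac{\beta_jz}{1+\beta_jz}.
\end{equation}

Our purpose is to show that this function governs $\is(\pi)$ for a uniform $\pi\in\mathfrak S(u)$. No
periodicity or regularity of $u$ is assumed, and the order of the runs turns out to be irrelevant. Suppose
that $\sum\alpha_i^2+\sum\beta_j^2=o(n^{3/2})$, which says that the run through a random position has mean
length $o(\sqrt n)$. We obtain three regimes:
\begin{itemize}
\item If all runs have length at most $(1-\epsilon)\sqrt n$, then $(\is(\pi)-\min\Phi)/n^{1/6}$ converges
 to the Tracy--Widom law, and the first rows converge to the Airy process (Theorem~\ref{thshort}). Up to a
 change of scale, this remains true when all runs are as long as a small multiple of $\sqrt n$.
\item If there are also finitely many ascending runs in a window of width $n^{1/3}$ around a critical
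 length asymptotic to $\sqrt n$, the limit is a law of Baik, Ben Arous and P\'ech\'e~\cite{BBP}
 (Theorem~\ref{thlong}).
\item If these runs have length about $\gamma\sqrt n$ with $\gamma>1$, the fluctuations have order
 $n^{1/4}$. The limit is the largest eigenvalue of a finite GUE matrix whose diagonal has been divided by
 $\gamma$ (Theorem~\ref{thlong} again).
\end{itemize}
The first regime gives the Tracy--Widom law for snakes and for permutations of a multiset
(Corollaries~\ref{corsnake} and~\ref{cormulti}).

Let us describe the closest earlier work. Lewis~\cite{Lew} enumerated alternating permutations without long
increasing subsequences by means of tableaux. For the alternating class, one can also compare the shape
directly with the Plancherel measure, through the number of doubly alternating permutations found by
Stanley~\cite{Sta}. This cannot work in general, since $\min\Phi-2\sqrt n$ may be much larger than
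$n^{1/6}$. Tracy--Widom limits are known for words with independent uniform letters~\cite{Joh} and for many
conjugation-invariant random permutations~\cite{Kam}, and Gerin~\cite{Ger} obtained the first-order
asymptotics for multisets. To our knowledge, no limit law was known for general descent classes.

The difficulty is that the shape does not follow a Schur measure, so that no determinantal formula is
available. We show that its correlation functions are nevertheless given by the same integrals as for a
Schur measure, up to a factor which is bounded on the contours and tends to $1$ at the saddle point
(Theorem~\ref{thfact}). The idea of deducing Airy limits from the approximate multiplicativity of a
supersymmetric generating function appears in the work of Ahn~\cite{Ahn} on unitary groups. Approximate
factorization of characters was used by Biane~\cite{Bia} to obtain limit shapes. The Markov chain
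of peaks and valleys in a descent class was studied by Tarrago~\cite{Tar}.

\bigskip

In Section~\ref{sec:cor}, we express the correlation functions through a specialization of ribbon Schur
functions, which extends the derivative polynomials to all patterns. In Section~\ref{sec:fac}, we prove the
product formula for this specialization. In Section~\ref{sec:lim}, we derive the limit laws.

\section{Ribbons and correlation functions}\label{sec:cor}

\subsection{Definitions}
We refer to \cite[Chapter 7]{EC2} for symmetric functions, the Robinson--Schensted correspondence and
Greene's theorem. Let $H(t)=\sum_jh_jt^j$, and let $\ex$ be the specialization $p_1=1$, $p_j=0$ for
$j\geq2$. Specializations are added by adding the values of the power sums $p_j$.

The letters $*$ of a pattern $u$ cut $[n]$ into $\nu$ {\it blocks}. Let $s_u$ be the sum of
$x_{j_1}\cdots x_{j_n}$ over the sequences such that $j_i\leq j_{i+1}$ if $u_i=\A$, and $j_i>j_{i+1}$ if
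$u_i=\D$. It is the product of the ribbon Schur functions of the blocks. Let $\OO(u)\subset[0,1]^n$ be the
polytope defined by the same inequalities as $\mathfrak S(u)$. Its volume is
$s_u(\ex)=\#\mathfrak S(u)/n!$, and the relative order of a uniform point of $\OO(u)$ is uniform in
$\mathfrak S(u)$.

\begin{defn}
If $F=\sum c_\lambda s_\lambda$ with $c_\lambda\geq0$ and $0<F(\ex)<\infty$, let $\PP_F$ be the probability
measure on partitions given by $\PP_F(\lambda)=c_\lambda s_\lambda(\ex)/F(\ex)$. For $z,w\in\mathbb C^k$,
let $Y$ be the specialization $p_j=\sum_i(z_i^j-w_i^j)$, and put
\[
 R_F(z,w)=\frac{F(\ex+Y)}{F(\ex)},\qquad \delta=\sum_{i=1}^k|z_i-w_i|.
\]
\end{defn}

The coefficient of $s_\lambda$ in $s_u$ counts the standard tableaux of shape $\lambda$ whose descent set
agrees with $u$, and a permutation has the same descents as its recording tableau. So the shape $\lambda$
of a uniform $\pi\in\mathfrak S(u)$ has law $\PP_{s_u}$, and $\lambda_1=\is(\pi)$.

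\begin{defn}\label{defg}
To parameters $\nu\geq1$, $\alpha_i\geq0$, $\beta_j\geq0$, for example those of a pattern, we attach
\begin{equation}\label{eqg}
 g(z)=e^{\nu z}\,\frac{\prod_j(1+\beta_jz)}{\prod_i(1-\alpha_iz)},
\end{equation}
so that $\Phi=1/z+zg'/g$. On the interval $0<z<1/\max\alpha_i$, the function $z^2\Phi'(z)$ increases from
$-1$ to $+\infty$. Let $z_c$ be its zero, and let
\[
 m=\Phi(z_c)=\min\Phi,\qquad \sigma=\big(z_c^2\,\Phi''(z_c)/2\big)^{1/3}.
\]
\end{defn}

For example, the pattern $*\cdots*$ gives $g(z)=e^{nz}$, $m=2\sqrt n$ and $\sigma=n^{1/6}$.

\subsection{An integral formula}
Let $\rho_k(x_1,\dots,x_k)$ be the probability that the integers $x_1,\dots,x_k$ are distinct elements of
$\{\lambda_i-i\;|\;i\geq1\}$.

\begin{prop}\label{propcor}
Let $F\neq0$ be homogeneous and Schur-positive, let $q\geq0$ and $t_1,\dots,t_q>0$. Under
$\PP_{FH(t_1)\cdots H(t_q)}$, the function $\rho_k(x_1,\dots,x_k)$ is equal to
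\begin{equation}\label{eqcor}
 \oint\!\cdots\!\oint\det\Big[\frac1{z_i-w_j}\Big]\,R_F(z,w)\prod_{i=1}^k\bigg(
 e^{1/w_i-1/z_i}\frac{w_i^{x_i}}{z_i^{x_i+1}}\prod_{j=1}^q\frac{1-t_jw_i}{1-t_jz_i}\,
 \frac{dz_i\,dw_i}{(2\pi\ii)^2}\bigg).
\end{equation}
The contours go once around $0$ counterclockwise, the $w$-contour lies inside the $z$-contour, and the
points $1/t_j$ lie outside both.
\end{prop}

\begin{proof}
Both sides vanish if two $x_i$ are equal. Otherwise, Okounkov's formula for Schur measures
\cite[Theorems 1 and 2]{Ok2}, with one side specialized to $\ex$, is the identity of symmetric series
\[
 \sum_\lambda s_\lambda(\ex)\,s_\lambda=e^{p_1}\det\bigg[\oint\!\!\oint\frac{H(z)}{H(w)}\,
 e^{1/w-1/z}\,\frac{w^{x_j}}{z^{x_i+1}}\,\frac{dz\,dw}{(2\pi\ii)^2(z-w)}\bigg]_{1\leq i,j\leq k},
\]
where the sum is over those $\lambda$ such that all the $x_j$ are among the $\lambda_i-i$. We use the
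variable $z_i$ in row $i$ and $w_j$ in column $j$, and take the scalar product with a homogeneous symmetric
function $G$. By the Cauchy identity, $\langle G,e^{p_1}\prod_iH(z_i)/H(w_i)\rangle=G(\ex+Y)$. It remains
to sum over the homogeneous components $G$ of $FH(t_1)\cdots H(t_q)$. On small circles this sum converges
uniformly, and $H(t)$ specializes to $e^t\prod_i(1-tw_i)/(1-tz_i)$.
\end{proof}

To evaluate $R_{s_u}$, we order $[n]$ by the inequalities that define $\OO(u)$. The definition of $s_u$,
applied to the union of two alphabets, gives
\begin{equation}\label{coprod}
 s_u(\ex+Y)=\sum_{X}s_{[n]\setminus X}(\ex)\,s_X(Y).
\end{equation}
Here $X$ runs over the upper sets of this poset, and $s_X$ is the product of the ribbon functions of the
connected components of $X$.

\begin{rem}
Take $n$ even, $u=\D\A\D\cdots\D$, $k=1$ and $w=0$. Only the sets of peaks contribute to \eqref{coprod}.
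Removing $j$ peaks leaves one even and $j$ odd alternating pieces, so that \eqref{defQ} gives
\[
 s_u(\ex+Y)=\sum_j\frac{z^j}{(n-j)!}\,[t^j]\,Q_{n-j}(t).
\]
These are the pieces obtained in \cite{JV} by cutting a snake at its sign changes. In this sense, $R_{s_u}$
is a multivariate derivative polynomial attached to an arbitrary pattern.
\end{rem}

\section{A product formula via peaks and valleys}\label{sec:fac}

This section is devoted to the following estimate.

\begin{thm}\label{thfact}
For each $k\geq1$ and $0<\theta<1$, there are $r_0>0$ and $C$ with the following property. Let $u$ be a
pattern of size $n$, and let $r\leq r_0$ satisfy $r(\ell+1)\leq\theta$ for every run length $\ell$. If all
$|z_i|$ and $|w_i|$ are at most $r$, then
\begin{equation}\label{eqfact}
 R_{s_u}(z,w)=e^E\prod_{i=1}^k\frac{g(z_i)}{g(w_i)},\qquad\text{where } |E|\leq Cnr\delta.
\end{equation}
\end{thm}

Since $R_{s_u}$ and $g$ are multiplicative over the blocks, we assume in this section that $u$ has no letter
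$*$. Constants depend only on $k$ and $\theta$, and $r_0\leq\theta$ is taken as small as needed. Note that
$\delta\leq2kr$.

\subsection{The chain of valleys}
Let $x$ be a uniform point of $\OO(u)$, put $x_0=x_{n+1}=0$, and write
\[
 \A u\D=\A^{a_1}\D^{b_1}\cdots\A^{a_T}\D^{b_T},\qquad a_t,b_t\geq1.
\]
The local minima of $x_0,\dots,x_{n+1}$ are the {\it valleys} $v_0=0,v_1,\dots,v_T=0$. The
$n_t=a_t+b_t-1$ entries between $v_{t-1}$ and $v_t$ form the $t$th {\it mountain}. It consists of a left
slope with $a_t-1$ entries, a peak, and a right slope with $b_t-1$ entries. Given the valleys, the mountains
are independent. Given also the peaks, each slope is a sorted uniform sample of the interval between its
valley and its peak. We write $a,b$ for $a_t,b_t$ when $t$ is fixed.

The volume of the $t$th mountain over two valleys $v,v'\in[0,1)$ is $K_t(v,v')/\Gamma_t$, where
\[
 K_t(v,v')=n_t\int_{\max(v,v')}^1(p-v)^{a-1}(p-v')^{b-1}dp,\qquad \Gamma_t=n_t\,(a-1)!\,(b-1)!.
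\]
Let $P,U,U'$ be independent variables in $(0,1]$, where $P$ has density $n_tp^{n_t-1}$,
$\PP(U>v)=(1-v)^{a-1}$ and $\PP(U'>v')=(1-v')^{b-1}$. Then
\begin{equation}\label{probK}
 K_t(v,v')=\PP(PU>v,\;PU'>v')\;\leq\;L_t(v,v'):=(1-v)^{a-1}(1-v')^{b-1}.
\end{equation}

The valley $v_t$ lives at scale $1/\omega_t$, where $\omega_t=b_t+a_{t+1}$. Accordingly, for $0<t<T$ we
introduce the probability measure $\mu_t=J_t^{-1}e^{-\omega_tv/4}dv$ on $[0,1)$ and the interval
$I_t=[0,1/(4\omega_t)]$. We have $1\leq\omega_tJ_t\leq4$ and $\mu_t(I_t)\geq1/20$. For $t=0$ and $t=T$,
let $\mu_t$ be the unit mass at $0$ and $I_t=\{0\}$. If $K(v,v')$ is a kernel linking $v_{s-1}$ to $v_t$,
we put
\[
 \widetilde K(v,v')=K(v,v')\,e^{(a_sv+b_tv')/4}.
\]
Kernels are composed by integrating against the measures $\mu_t$, and $\|\cdot\|$ is the operator norm
between the spaces $L^2(\mu_t)$. With these conventions,
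\begin{equation}\label{volume}
 s_u(\ex)=\frac{J_1\cdots J_{T-1}}{\Gamma_1\cdots\Gamma_T}\;(\widetilde K_1\cdots\widetilde K_T)(0,0).
\end{equation}

\begin{lem}\label{lemchain}
There are absolute constants $C$ and $\vartheta\in(0,1)$, and numbers $c_t\in[1/C,C]$, such that the
following holds. Put $\kappa_t=\widetilde K_t/c_t$, $f_t=(\kappa_1\cdots\kappa_t)(0,\cdot)$ and
$f^*_t=(\kappa_{t+1}\cdots\kappa_T)(\cdot,0)$, with $f_0=f_T^*=1$.
\begin{itemize}
\item[(a)] We have $(\kappa_1\cdots\kappa_T)(0,0)=1$ and $0\leq f_t,f_t^*\leq C$.
\item[(b)] For $s\leq t$, the operator $N_{s,t}=\kappa_{s+1}\cdots\kappa_t-f^*_s\otimes f_t$ satisfies
 $\|N_{s,t}\|\leq C\vartheta^{t-s}$.
\item[(c)] The conditional laws of $(v_{s+j},\dots,v_{t-j})$, given any two values of $(v_s,v_t)$, are at
 total variation distance at most $2\vartheta^j$.
\item[(d)] If $p$ is the $t$th peak, then $\EE\big(a_tv_{t-1}+b_tv_t+n_t(1-p)\big)\leq C$.
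\end{itemize}
\end{lem}

\begin{proof}
Say that a function $h$ of $v_t$ is {\it regular} if $\frac14h(0)\mathbf 1_{I_t}\leq h\leq e\,h(0)$. A
mixture of regular functions is regular. If $h$ and $h'$ are regular, then $\int hh'd\mu_t$ is within an
absolute factor of $h(0)h'(0)$.

Conditioning on $PU>v$ increases $P$ stochastically, so that $P>1/2$ still has probability at least $1/2$.
By \eqref{probK}, the ratio $K_t(v,v')/K_t(v,0)$ is thus at most $(1-v')^{b-1}$, and at least
$\frac12(1-2v')^{b-1}\geq\frac14$ if $v'\in I_t$. Hence $\widetilde K_t$ is regular in its second variable,
and likewise in the first one. It follows that $f_t$ and $f^*_t$ are regular. We choose $c_T,\dots,c_1$
successively so that $f_{t-1}^*(0)=1$. As $\widetilde K_t(0,0)=1$, the number
$c_t=\int\widetilde K_t(0,\cdot)f_t^*d\mu_t$ is bounded above and below. As $\int f_tf^*_td\mu_t=1$, so is
$f_t(0)$. This proves (a). In the same way, we get $\kappa_t(v,v')\leq Cf^*_{t-1}(v)$.

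The valleys form a Markov chain, and this remains true if we condition on a later valley. In both cases,
the density of $v_t$ given $v_{t-1}$ with respect to $\mu_t$ is proportional to a product of two regular
functions, so it is bounded below on $I_t$ by an absolute constant. Two copies of the chain can therefore be
coupled so that they coincide after $j$ steps with probability at least $1-\vartheta^j$. The same holds
from right to left. Changing first $v_s$ and then $v_t$, we obtain (c).

For (b), the case $s=t$ follows from (a). If $s<t$, the function
$\varphi=\kappa_t(\cdot,v')/f^*_{t-1}$ is bounded, and the coupling applies to
\[
 N_{s,t}(v,v')=f^*_s(v)\Big(\EE\big(\varphi(v_{t-1})\;\big|\;v_s=v\big)-\EE\,\varphi(v_{t-1})\Big).
\]
Finally, $v_t$ has law $f_tf_t^*\mu_t\leq C\mu_t$, and given the valleys, the peak is stochastically larger
than $P$. This gives (d).
\end{proof}

\subsection{Cutting off the summits}
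We now read \eqref{coprod} on the chain of valleys. A connected component of an upper set $X$ consists of
the peaks of some consecutive mountains $s,\dots,t$ and everything between them, together with $i<a_s$
entries on the left and $j<b_t$ entries on the right. Let $y^{s,t}_{i,j}$ be the value at $Y$ of its ribbon
function, whose pattern is
\[
 \A^i\,\D^{b_s}\A^{a_{s+1}}\cdots\D^{b_{t-1}}\A^{a_t}\,\D^j.
\]
We keep this notation for all $i,j\geq0$. The $2(t-s)$ exponents in the middle are called {\it inner}. What
is left of a slope with $a-1$ entries over a valley $v$, once $i$ entries are removed, has volume
$a^i\chi_{a,i}(v)/(a-1)!$, where
\[
 \chi_{a,i}(v)=\frac{(a-1)(a-2)\cdots(a-i)}{a^i}\,(1-v)^{a-1-i}\quad\text{if } i<a,
\]
and $\chi_{a,i}=0$ if $i\geq a$. So we define
\begin{equation}\label{defM}
 M_{s,t}(v,v')=\frac{\prod_{\tau=s}^t(\Gamma_\tau/c_\tau)}{(a_s-1)!\,(b_t-1)!\,\prod_{\tau=s}^{t-1}J_\tau}
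 \sum_{i,j\geq0}y_{i,j}^{s,t}\,a_s^i\,b_t^j\,\chi_{a_s,i}(v)\,\chi_{b_t,j}(v').
\end{equation}
By \eqref{coprod}, \eqref{volume} and Lemma~\ref{lemchain}(a), $R_{s_u}$ is the sum of all products of
kernels $\kappa_t$ and $\widetilde M_{s,t}$ that cover the mountains $1,\dots,T$ from left to right,
evaluated at $(0,0)$.

\begin{lem}\label{lemest}
We have:
\begin{align}
 &|y^{s,t}_{i,j}|\leq\delta\prod_\ell(\ell+2)^{2k+1}r^\ell, \label{esty}\\
 &\chi_{a,i}(v)\leq Ce^{-av/2},\qquad |\chi_{a,i}(v)-\chi_{a,0}(v)|\leq C\,\frac{i^2}a\,e^{-av/4},
 \label{estchi}\\
 &\iint(\widetilde L_t-\widetilde K_t)\,d\mu_{t-1}\,d\mu_t\leq C/n_t. \label{estL}
\end{align}
In \eqref{esty}, $\ell$ runs over $i$, $j$ and the inner exponents.
\end{lem}

\begin{proof}
A skew Schur function of degree $d$ takes the value $0$ or $z^d$ at the specialization $p_j=z^j$, and the
value $0$ or $(-w)^d$ at $p_j=-w^j$. So $y^{s,t}_{i,j}$ is a signed sum of monomials of degree
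$d=1+\sum\ell$, indexed by some order-preserving maps from the ribbon to $[2k]$. There are at most
$\prod(\ell+2)^{2k}$ such maps. The sum vanishes if we replace $w$ with $z$, and this replacement changes
each monomial by at most $d\,r^{d-1}\delta$. As $d\leq\prod(\ell+2)$, we get \eqref{esty}.

We have $(a-1)\cdots(a-i)/a^i\leq e^{-i^2/2a}$ and $iv-i^2/2a\leq av^2/2\leq av/2$. This gives the first
bound in \eqref{estchi}, and the same bound for $\chi_{a,i}(v)/(1-v)$ when $i\leq a-2$. In this case,
\[
 |\chi_{a,i+1}(v)-\chi_{a,i}(v)|=\frac{\chi_{a,i}(v)}{1-v}\,\Big|v-\frac{i+1}a\Big|
 \leq C\,\frac{i+1}a\,e^{-av/4}.
\]
For $i\geq a-1$, this inequality follows from the first bound. Summing over $i$ gives the second bound.

By \eqref{probK}, $L_t-K_t$ is at most $\PP(PU\leq v<U)(1-v')^{b-1}$ plus a symmetric term. The first term
does not contribute to \eqref{estL} if $t=1$. If $t>1$, we have
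\[
 e^{av/4}\,d\mu_{t-1}(v)\leq(a+b_{t-1})\,e^{-b_{t-1}v/4}dv\leq(a+2/v)\,dv.
\]
So its contribution is at most $e\,\EE\big(aU(1-P)-2\log P\big)$. Since $\EE\,U=1/a$ and
$\EE(1-P)\leq\EE(-\log P)=1/n_t$, this proves \eqref{estL}.
\end{proof}

The kernel $\widetilde M_{t,t}$ is not small when the $t$th mountain is large, but it is almost
proportional to $\kappa_t$. To find the ratio, note that $y^{t,t}_{i,j}$ is the hook Schur function
$s_{(i+1,1^j)}(Y)$. Put $y_t=\sum_{i,j}y^{t,t}_{i,j}a^ib^j$. Pieri's rule for the products $h_ie_j$ gives
\begin{equation}\label{defG}
 G_t:=\prod_{i=1}^k\frac{(1+bz_i)(1-aw_i)}{(1-az_i)(1+bw_i)}=1+(n_t+1)\,y_t.
\end{equation}
We have $ra\leq\theta$ and $rb\leq\theta$, so $|G_t|$ is bounded above and below, and $rn_t\leq2$. We
define the {\it defects}
\[
 B_{t,t}=\frac{\kappa_t+\widetilde M_{t,t}}{G_t}-\kappa_t,\qquad\qquad
 B_{s,t}=\frac{\widetilde M_{s,t}}{G_s\cdots G_t}\quad(s<t).
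\]
Then $\Xi=R_{s_u}/(G_1\cdots G_T)$ is the sum of all products of kernels $\kappa_t$ and $B_{s,t}$ that
cover $1,\dots,T$, evaluated at $(0,0)$.

\begin{lem}\label{lemdef}
We have:
\begin{align}
 \|B_{s,t}\|&\leq C\delta r\min(n_s,n_t)\,\vartheta^{t-s} && (s<t), \label{B1}\\
 \|B_{s,t}\|&\leq C\delta\min(n_s,n_t)^{1/2}\,\vartheta^{t-s}\leq C\sqrt r\,\vartheta^{t-s} && (s\leq t).
 \label{B2}
\end{align}
Moreover, the numbers $\Omega(t,t)=\langle f_{t-1},B_{t,t}f_t^*\rangle$ are $O(\delta)$, and their sum is
$-p_1(Y)+O(nr\delta)$.
\end{lem}

\begin{proof}
Let $s<t$. Since $n_\tau\leq a_\tau b_\tau$ and $1/J_\tau\leq2b_\tau a_{\tau+1}$, the fraction in
\eqref{defM} is at most $C^{t-s}n_sn_t\prod\ell\cdot\ell!$, where $\ell$ runs over the inner exponents. By
\eqref{esty} and $r\ell\leq1$, each of these exponents contributes in total
\[
 \ell\cdot\ell!\,(\ell+2)^{2k+1}r^\ell\leq r\,\ell^2(\ell+2)^{2k+1}\,\ell!/\ell^\ell\leq Cr.
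\]
The sums over $i$ and $j$ are bounded, by \eqref{estchi} and $ra_s,rb_t\leq\theta$. So the kernel
$B_{s,t}$ is bounded by $\delta n_sn_t(Cr)^{2(t-s)}$. Using $rn_\tau\leq2$, we get \eqref{B1}, and also
\eqref{B2} when $s<t$.

Now let $\Delta_t=n_tL_t-(n_t+1)K_t$. From \eqref{defM} and \eqref{defG}, we have
$c_tG_tB_{t,t}=y_t\widetilde\Delta_t+\widetilde\Theta_t$, where
\[
 \Theta_t(v,v')=n_t\sum_{i,j}y^{t,t}_{i,j}\,a^ib^j\,
 \big(\chi_{a,i}(v)\chi_{b,j}(v')-\chi_{a,0}(v)\chi_{b,0}(v')\big).
\]
By \eqref{esty} and \eqref{estchi}, we have $|\widetilde\Theta_t|\leq Cn_tr\delta$, because
$(ra)^i/a\leq r\theta^{i-1}$ for $i\geq1$. Similarly, $y_t=p_1(Y)+O(n_tr\delta)=O(\delta)$. The kernel
$\widetilde\Delta_t$ is bounded by $Cn_t$, and its $L^1$ norm is at most $C$ by \eqref{estL}. So its $L^2$
norm is at most $C\sqrt{n_t}$, which proves \eqref{B2} for $s=t$.

The bound on the $L^1$ norm also shows that
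$d_t=\langle f_{t-1},\widetilde\Delta_tf^*_t\rangle/c_t$ is bounded. As $1/G_t=1+O(n_t\delta)$, we obtain
\[
 \Omega(t,t)=p_1(Y)\,d_t+O(n_tr\delta).
\]
By \eqref{volume}, $d_t+n_t+1$ is the volume of the polytope obtained by deleting the $t$th peak from the
poset, divided by the volume of $\OO(u)$. These ratios add up to $n$, as one sees by classifying the
elements of $\mathfrak S(u)$ according to the position of $n$. Since $\sum(n_t+1)=n+1$, it follows that
$\sum d_t=-1$.
\end{proof}

\subsection{Summation of the defects}

\begin{proof}[Proof of Theorem~\ref{thfact}]
In a term of $\Xi$, two successive defects are separated by a product $\kappa_{s+1}\cdots\kappa_t$, which
may be empty. We replace it with $f^*_s\otimes f_t+N_{s,t}$ and expand. Each operator $f_s^*\otimes f_t$
splits the term into two scalar factors. Therefore $\Xi$ is the sum, over all families of disjoint
intervals $[s,t]\subset[1,T]$, of the products of the weights
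\[
 \Omega(s,t)=\sum\big\langle f_{s-1},\;B_{s_1,t_1}N_{t_1,s_2-1}B_{s_2,t_2}\cdots B_{s_p,t_p}f_t^*\big\rangle.
\]
The last sum is over $p\geq1$ and $s=s_1\leq t_1<s_2\leq\dots\leq t_p=t$.

Let $s<t$. The term with $p=1$ is bounded by \eqref{B1}. If $p\geq2$, we apply the first bound in
\eqref{B2} to the first and last defects, and the second bound to the others. The exponents of $\vartheta$
coming from the $2p-1$ operators add up to $t-s+1-p$. We keep half of each exponent to sum over the
positions, so the terms with $p$ defects contribute at most
\[
 C\delta^2\sqrt{n_sn_t}\;(C\sqrt r)^{p-2}\,\vartheta^{(t-s)/2}.
\]
For $r_0$ small enough, we conclude that
\begin{equation}\label{estOmega}
 |\Omega(s,t)|\leq Cr\delta\,(n_s+n_t)\,\vartheta^{(t-s)/2}\qquad(s<t).
\end{equation}

Let $\Xi_t$ be the sum restricted to intervals in $[1,t]$. Then $\Xi_0=1$, $\Xi_T=\Xi$ and
\[
 \Xi_t=\Xi_{t-1}+\sum_{s\leq t}\Omega(s,t)\,\Xi_{s-1}.
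\]
Suppose that $|\Xi_\tau/\Xi_{\tau-1}|\geq\vartheta^{1/4}$ for all $\tau<t$. By \eqref{estOmega},
\[
 \frac{\Xi_t}{\Xi_{t-1}}=1+\Omega(t,t)+O\Big(r\delta\sum_{s<t}(n_s+n_t)\,\vartheta^{(t-s)/4}\Big).
\]
This is $1+O(\delta)$, so the hypothesis holds for all $t$ by induction. Taking logarithms and summing over
$t$, Lemma~\ref{lemdef} gives $\Xi=\exp\big(-p_1(Y)+O(nr\delta)\big)$.

We have obtained \eqref{eqfact} with $e^{-z}\prod_t(1+b_tz)/(1-a_tz)$ instead of $g(z)$. The $a_t$ and
$b_t$ are the run lengths of $u$, except that $a_1$ and $b_T$ have been increased by $1$. As $\nu=1$, the
quotient of these two functions is
\begin{equation}\label{ends}
 e^{-z}\,\frac{1-(a_1-1)z}{1-a_1z}\;\cdot\;e^{-z}\,\frac{1+b_Tz}{1+(b_T-1)z}.
\end{equation}
On $|z|\leq r$, the logarithmic derivatives of the two factors are $O(a_1r)$ and $O(b_Tr)$. So they change
$E$ by $O(nr\delta)$, and the theorem follows.
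\end{proof}

\section{Limit laws via contour integrals}\label{sec:lim}

From now on, all the data depend on $n$, and limits are taken as $n\to\infty$.

\subsection{Saddle points}

\begin{defn}
Fix $0<\theta<1$. For each $n$, let $F\neq0$ be homogeneous and Schur-positive, and let $g$ be as in
\eqref{eqg}. The pair $(F,g)$ is {\it admissible} if:
\begin{itemize}
\item $\nu+\sum\alpha_i+\sum\beta_j\sim n$, and all $\alpha_i$, $\beta_j$ are at most $\theta\sqrt n$,
\item for each $k$, we have $R_F(z,w)=e^E\prod_ig(z_i)/g(w_i)$ with $E=O(\delta\sqrt n)$, uniformly for
 $|z_i|,|w_i|\leq(\theta n)^{-1/2}$.
\end{itemize}
We put $\Lambda=n^{-3/2}\big(\sum\alpha_i^2+\sum\beta_j^2\big)$.
\end{defn}

By Theorem~\ref{thfact}, applied with $\theta^{1/3}$ in place of $\theta$, the pair $(s_u,g)$ is admissible
whenever the runs of $u$ have length at most $\theta\sqrt n$.

Two families of determinantal processes will appear. For $a\in\mathbb R^q$, let
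\begin{equation}\label{defKa}
 \mathcal K_a(x,y)=\iint e^{Z^3/3-xZ-W^3/3+yW}\prod_{j=1}^q\frac{W-a_j}{Z-a_j}\;
 \frac{dZ\,dW}{(2\pi\ii)^2(Z-W)}.
\end{equation}
Here $Z$ goes from $e^{-\ii\pi/3}\infty$ to $e^{\ii\pi/3}\infty$ on the left of the $a_j$, and $W$ goes from
$e^{-2\ii\pi/3}\infty$ to $e^{2\ii\pi/3}\infty$ on the left of $Z$. For $q=0$ this is the Airy kernel, and
the largest point has the Tracy--Widom law. In general, it has the law introduced in \cite{BBP}.

Next, let $\mathbf G$ be a GUE matrix of size $q$ with $\EE|\mathbf G_{ij}|^2=V$, and let
$b\in\mathbb R^q$. By \cite{BH}, the eigenvalues of $\mathbf G+V\diag(b)$ form a determinantal process with
kernel
\begin{equation}\label{defKb}
 \oint\!\!\int e^{V(W^2-Z^2)/2+xZ-yW}\prod_{j=1}^q\frac{W-b_j}{Z-b_j}\;\frac{dW\,dZ}{(2\pi\ii)^2(W-Z)}.
\end{equation}
Here $Z$ goes counterclockwise around the $b_j$, and $W$ goes up a vertical line on the right of $Z$.

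\begin{prop}\label{propsaddle}
For each $\theta$, there is $\eta>0$ with the following property. Let $(F,g)$ be admissible, let $q$ be
fixed, and let $\lambda$ have law $\PP_{FH(t_1)\cdots H(t_q)}$.
\begin{itemize}
\item[(i)] Suppose that $q\geq0$, $\Lambda\leq\eta$ and $\sigma(1-t_jz_c)\to a_j$. Then the variables
 $(\lambda_i-m)/\sigma$ converge jointly in law to the decreasing points of the process with kernel
 $\mathcal K_a$. If $\Lambda\to0$, we have $z_c\sim n^{-1/2}$ and $\sigma\sim n^{1/6}$.
\item[(ii)] Suppose that $q\geq1$, $\Lambda\to0$, $t/\sqrt n\to\gamma\in(1,\infty)$ and
 $(t_j-t)/n^{1/4}\to c_j$. Then $(\lambda_1-\Phi(1/t))/n^{1/4}$ converges in law to the largest eigenvalue
 of $\mathbf G+(1-\gamma^{-2})\diag(c)$, with $V=\gamma-\gamma^{-1}$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $S(z)=\log g(z)-1/z-m\log z$. In \eqref{eqcor}, we put $z_i=z_ce^{Z_i/\sigma}$,
$w_i=z_ce^{W_i/\sigma}$ and $x_i=m+\sigma\xi_i$. Then $\sigma^k\rho_k$ is the integral of
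\begin{equation}\label{scaled}
 e^E\det\Big[\frac{w_j}{\sigma(z_i-w_j)}\Big]\prod_{i=1}^k\bigg(e^{S(z_i)-S(w_i)-\xi_i(Z_i-W_i)}
 \prod_{j=1}^q\frac{1-t_jw_i}{1-t_jz_i}\,\frac{dZ_i\,dW_i}{(2\pi\ii)^2}\bigg).
\end{equation}

Let us first study $S$, with constants depending only on $\theta$. For $|\zeta|\leq\theta^{-1/2}$ and $n$
large, we have
\begin{equation}\label{logg}
 \log g(\zeta/\sqrt n)=\sqrt n\,\big(\zeta+O(\eta)\big).
\end{equation}
For small $\eta$, it follows that $z_c\sqrt n=1+O(\eta)$ and $m=\sqrt n\,(2+O(\eta))$. Fix
$0<\epsilon<1$ such that $e^{5\epsilon}\leq\theta^{-1/2}$. On the rectangle $|\Re\tau|\leq4\epsilon$,
$|\Im\tau|\leq4$, we get
\begin{equation}\label{action}
 \frac{S(z_ce^\tau)-S(z_c)}{\sqrt n}=2\sinh\tau-2\tau+O(\eta|\tau|^3).
\end{equation}
Indeed, the error is analytic, it is $O(\eta)$, and it vanishes to order three at $0$ by the choice of
$z_c$ and $m$. The coefficient of $\tau^3$ in $S(z_ce^\tau)$ is $\sigma^3/3$, so
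$\sigma^3=\sqrt n\,(1+O(\eta))$. Letting $\eta\to0$ gives the last assertion of (i).

If $\tau=\pm\epsilon|y|+\ii y$ with $|y|\leq\pi$, then
\[
 \pm\Re(\sinh\tau-\tau)=\sinh(\epsilon|y|)\cos y-\epsilon|y|\leq-c|y|^3
\]
for some $c>0$. This is clear for $|y|\geq\pi/2$, and otherwise follows from $\sinh s\leq se^{s^2/6}$ and
$\cos y\leq e^{-y^2/2}$. We fix $\eta$ so that the error in \eqref{action} is at most $c|y|^3$ on these two
paths.

Now choose $d$ smaller than all the $a_j$, and take the contours
\[
 Z=d+\epsilon|y|+\ii y,\qquad W=d-1-\epsilon|y'|+\ii y',\qquad |y|,|y'|\leq\pi\sigma.
\]
For large $n$, their images are closed curves as required in Proposition~\ref{propcor}, and they lie in the
disc of radius $(\theta n)^{-1/2}$. Fix $k$, and let the $\xi_i$ be bounded below. The factors of
\eqref{scaled} satisfy the following bounds:
\begin{itemize}
\item $E$ is bounded, and so are the entries of the determinant, since $\Re(Z_i-W_j)\geq1$,
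\item $|1-t_jw|/|1-t_jz|\leq C(1+|y'|)$,
\item $\Re(S(z)-S(w))\leq-c'(|y|^3+|y'|^3)+C(1+y^2+y'^2)$ with $c'>0$, where the last term comes from the
 shifts $d$ and $d-1$,
\item $|e^{-\xi(Z-W)}|\leq e^{-\xi+C(|y|+|y'|)}$.
\end{itemize}
For fixed $Z_i$ and $W_i$, we have $E=O(1/\sigma)$ and $S(z_i)-S(w_i)\to(Z_i^3-W_i^3)/3$. By dominated
convergence, $\sigma^k\rho_k$ tends to $\det[\mathcal K_a(\xi_i,\xi_j)]$ locally uniformly, and it is
$O(e^{-\sum\xi_i})$.

Count the points $(\lambda_i-i-m)/\sigma$ in finitely many disjoint intervals that are bounded below. We
have just shown that the mixed factorial moments of these counts converge to those of the limit process.
By Hadamard's inequality, the limit moments of order $k$ are at most $C^kk^{k/2}$, so they determine the
law. Hence the counts converge jointly in law, and so do the largest points.

\medskip

(ii) We use \eqref{scaled} again, with $1/t$, $\Phi(1/t)$ and $n^{1/4}$ in place of $z_c$, $m$ and
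$\sigma$. Now $S'(1/t)=0$, and \eqref{logg} gives
\[
 \frac{S(e^\tau/t)-S(1/t)}{\sqrt n}=\psi(\tau)+o(1)\,|\tau|^2,\qquad
 \psi(\tau)=\frac{e^\tau-1-\tau}\gamma-\gamma\,(e^{-\tau}-1+\tau),
\]
uniformly for $-1\leq\Re\tau\leq\log\gamma+\epsilon$ and $|\Im\tau|\leq4$. Choose
$d>1+\max|c_j|/\gamma$, and take $W=-d+\ii y'$ with $|y'|\leq\pi n^{1/4}$. Since
$\Re\psi(\ii y)=V(1-\cos y)$, we have $\Re(S(w)-S(1/t))\geq c'y'^2-C$ on this contour.

We push the $z$-contour across the poles $1/t_j$. It becomes the union of the circle $|z|=n^{-1/2}$ and the
clockwise circle $|Z|=d-1$, and $\Re(Z-W)\geq1$ on both. On the first circle, $\Re\psi$ tends to
\[
 \gamma-\gamma^{-1}-(\gamma+\gamma^{-1})\log\gamma,
\]
which is negative because $\tanh s<s$ for $s>0$. The other factors involving $z$ are at most
$e^{-\xi+O(n^{1/4})}$ there, so this circle is negligible. On the second circle, dominated convergence
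applies as in (i), with
\[
 S(z)-S(w)\to V(W^2-Z^2)/2,\qquad \frac{1-t_jw}{1-t_jz}\to\frac{W+c_j/\gamma}{Z+c_j/\gamma}.
\]
After changing the signs of $Z$ and $W$, the limit kernel is \eqref{defKb} with $b_j=c_j/\gamma$. We
conclude by the method of moments as before.
\end{proof}

\subsection{Short runs}
The case $q=0$ and $F=s_u$ of Proposition~\ref{propsaddle} is the first main result.

\begin{thm}\label{thshort}
For each $0<\theta<1$, there is $\eta>0$ with the following property. For each $n$, let $u$ be a pattern of
size $n$ such that
\[
 \alpha_i,\beta_j\leq\theta\sqrt n,\qquad\quad\sum\alpha_i^2+\sum\beta_j^2\leq\eta\,n^{3/2}.
\]
Let $\lambda$ be the shape of a uniform $\pi\in\mathfrak S(u)$, and let $m$, $\sigma$ be as in
Definition~\ref{defg}. Then the variables $(\lambda_i-m)/\sigma$ converge jointly in law to the Airy point
process. In particular, $(\is(\pi)-m)/\sigma$ converges to the Tracy--Widom law. If
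$\sum\alpha_i^2+\sum\beta_j^2=o(n^{3/2})$, we can replace $\sigma$ with $n^{1/6}$.
\end{thm}

\begin{rem}
Put $\Sigma_2=\sum\alpha_i^2-\sum\beta_j^2$ and $\Sigma_3=\sum\alpha_i^3+\sum\beta_j^3$. For $z$ near
$n^{-1/2}$, we have $\Phi(z)=1/z+nz+\Sigma_2z^2+O(\Sigma_3z^3)$. Since $\Sigma_2^2\leq n\Sigma_3$, it
follows that
\[
 m=2\sqrt n+\Sigma_2/n+O(\Sigma_3/n^{3/2}).
\]
So one can center at $2\sqrt n+\Sigma_2/n$ if all runs are $o(n^{1/3})$, and at $2\sqrt n$ if they are
$o(n^{1/6})$.
\end{rem}

\begin{cor}\label{corsnake}
Let $\pi$ be uniform among the signed permutations of size $n$ such that $\pi_1>\pi_2<\cdots$, possibly
with prescribed signs for $\pi_1$ or $\pi_n$. Let $\lambda$ be the shape of the word $\pi_1\cdots\pi_n$.
Then the variables $(\lambda_i-2\sqrt n)/n^{1/6}$ converge to the Airy point process.
\end{cor}

This covers the three families of snakes considered in \cite{JV}.

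\begin{proof}
A uniform point of $[-1,1]^n$ has the same signs and the same relative order as a uniform signed
permutation. So $\pi$ has the relative order of a uniform point of $\OO(\D\A\D\cdots)$, conditioned on an
event that only involves the first and last mountains. By Lemma~\ref{lemchain}(c) applied to $v_1$ and
$v_{T-1}$, we can couple it with an unconditioned point so that they differ in $O(\log n)$ entries, with
probability tending to $1$. By Greene's theorem, each $\lambda_i$ then changes by $O(\log n)$.
\end{proof}

\begin{cor}\label{cormulti}
There is $\eta>0$ with the following property. Take a uniform word of length $n$ containing each of
$n/\ell$ letters exactly $\ell$ times, where $\ell\leq\eta\sqrt n$. Let $L^+$ (respectively, $L^-$) be the
length of its longest weakly (respectively, strictly) increasing subsequence. Then
\[
 \frac{L^\pm-(2\sqrt n\pm\ell)}{n^{1/6}\,(1\pm\ell/\sqrt n)^{2/3}}
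\]
converges to the Tracy--Widom law.
\end{cor}

\begin{proof}
List the positions of the first letter, then those of the second one, and so on, in increasing
(respectively, decreasing) order. This gives a uniform $\pi\in\mathfrak S(u)$ with $\is(\pi)=L^\pm$, where
$u$ has $n/\ell$ blocks $\A^{\ell-1}$ (respectively, $\D^{\ell-1}$). The quotient of $g$ by
$(1\mp\ell z)^{\mp n/\ell}$ has logarithmic derivative $O(\sqrt n)$ for $|z|\leq2/\sqrt n$, by the
computation made for \eqref{ends}. So $\Phi(z)=1/z+nz/(1\mp\ell z)+O(1)$ on this disc. This gives
$m=2\sqrt n\pm\ell+O(1)$ and $\sigma^3\sim(\sqrt n\pm\ell)^2/\sqrt n$.
\end{proof}

\subsection{Long runs}
Fix $q\geq1$ and $0<\theta<1$. We now suppose that $u$ has $q$ {\it marked} ascending runs, with lengths
$\ell_1,\dots,\ell_q=O(\sqrt n)$. The other runs have length at most $\theta\sqrt n$, and the sum of the
squares of their lengths is $o(n^{3/2})$. Let $g^\circ$ be obtained from $g$ by omitting the factors of the
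marked runs, and let $\Phi^\circ$, $z_c^\circ$, $m^\circ$ be attached to $g^\circ$ as in
Definition~\ref{defg}. The first step is to detach the marked runs from the rest.

\begin{lem}\label{lemcut}
There are a pattern $u^\circ$ and integers $\ell'_j\in\{\ell_j-1,\ell_j\}$ such that
$(s_{u^\circ},g^\circ)$ is admissible and the following holds. If $\pi$ is uniform in $\mathfrak S(u)$, and
$\lambda$ has law $\PP_F$ with $F=s_{u^\circ}h_{\ell'_1}\cdots h_{\ell'_q}$, then they can be coupled so
that $\is(\pi)-\lambda_1$ is bounded in probability.
\end{lem}

\begin{proof}
Let $x$ be uniform in $\OO(u)$, and divide each block into mountains. Let $x'$ have the law of $x$ given
that, in each of the $q$ marked mountains, the peak is $1$ and both valleys are $0$. Delete from $x'$ these
peaks and valleys, and the right slopes of the marked mountains. This changes $\is(x')$ by at most $4q$.
What remains is a concatenation of independent pieces: the marked left slopes, which are sorted uniform
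samples of sizes $\ell'_j$, and uniform points of some polytopes $\OO(u')$. Let $u^\circ$ be the pattern
formed by the latter pieces. Then the shape of the remaining sequence has law $\PP_F$.

The function \eqref{eqg} of $u^\circ$ differs from $g^\circ$ by $O(q)$ factors $e^z$, $1-\alpha z$,
$1+\beta z$ or their inverses, with $\alpha,\beta\leq\theta\sqrt n$. Each of them changes $E$ by
$O(\delta\sqrt n)$. So $(s_{u^\circ},g^\circ)$ is admissible by Theorem~\ref{thfact}.

It remains to couple $x$ and $x'$. Blocks without a marked mountain are taken equal. The other blocks
contain at most $2q$ maximal stretches of unmarked mountains. Fix $j$, and call a mountain
{\it exceptional} if it is marked, or among the first $j$ or last $j$ mountains of such a stretch. By
Lemma~\ref{lemchain}(c), we can make $x$ and $x'$ coincide on all other mountains and their valleys, with
probability at least $1-4q\vartheta^j$. For each slope of an exceptional mountain, draw a uniform sample of
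$[0,1]$, independent of the peaks and valleys. Use it in both $x$ and $x'$, redrawing in each of them only
the points that fall outside the required interval. By Lemma~\ref{lemchain}(d), the expected number of
redrawn points is $O(qj)$. Each of them, and each peak or valley of an exceptional mountain, changes $\is$
by at most $1$. Since $j$ is arbitrary, the difference is bounded in probability.
\end{proof}

\begin{thm}\label{thlong}
Let $u$ be as above, and let $\pi$ be uniform in $\mathfrak S(u)$. We have $z_c^\circ\sim n^{-1/2}$, and:
\begin{itemize}
\item[(i)] If $n^{1/6}(1-\ell_jz_c^\circ)\to a_j\in\mathbb R$ for each $j$, then
 $(\is(\pi)-m^\circ)/n^{1/6}$ converges in law to the largest point of the process with kernel
 $\mathcal K_a$.
\item[(ii)] If $\ell_1/\sqrt n\to\gamma>1$ and $(\ell_j-\ell_1)/n^{1/4}\to c_j\in\mathbb R$ for each $j$,
 then $(\is(\pi)-\Phi^\circ(1/\ell_1))/n^{1/4}$ converges in law to the largest eigenvalue of
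 $\mathbf M+(1-\gamma^{-2})\diag(c)$. Here $\mathbf M$ is obtained from a GUE matrix of size $q$ and
 variance $\gamma-\gamma^{-1}$ by dividing its diagonal by $\gamma$.
\end{itemize}
\end{thm}

For example, one ascending run of length $\gamma\sqrt n$ gives $\is(\pi)\sim(\gamma+\gamma^{-1})\sqrt n$,
with Gaussian fluctuations of variance $(\gamma^2-1)\gamma^{-3}\sqrt n$. So the condition $\theta<1$ in
Theorem~\ref{thshort} cannot be weakened.

\begin{proof}
By Lemma~\ref{lemcut}, it suffices to study $\lambda_1$ under $\PP_F$, for
$F=s_{u^\circ}h_{N_1}\cdots h_{N_q}$. This variable increases stochastically with each $N_j$, since adding
a point to a sorted sample cannot decrease $\is$. If the $N_j$ are independent Poisson variables with means
$t_j$, the mixture of these laws is $\PP_{s_{u^\circ}H(t_1)\cdots H(t_q)}$, to which
Proposition~\ref{propsaddle} applies.

For (i), take $t_j=\ell_j\pm n^{3/10}$. Both choices give the same limits $a_j$. With probability tending
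to $1$, the Poisson variables are above $\ell'_j$ for one choice and below $\ell_j'$ for the other. The
result follows by monotonicity.

For (ii), the fluctuations of the Poisson variables are not negligible, and we have to remove them. Put
$t=\ell_1$ and fix $x\in\mathbb R$. For $c\in\mathbb R^q$, let $\Psi_n(c)$ be the probability that
$\lambda_1\leq\Phi^\circ(1/t)+xn^{1/4}$ when $N_j=\max(0,\lfloor t+c_jn^{1/4}\rfloor)$. Let $\Psi(c)$ be
the probability that all eigenvalues of $\mathbf M+(1-\gamma^{-2})\diag(c)$ are at most $x$. Let $\varphi$
be the density of $q$ independent centered Gaussians with variance $\gamma$. With $V=\gamma-\gamma^{-1}$,
we have
\[
 \gamma^{-2}V+\gamma\,(1-\gamma^{-2})^2=V.
\]
So $(\Psi*\varphi)(c)$ is the probability that all eigenvalues of $\mathbf G+(1-\gamma^{-2})\diag(c)$ are
at most $x$. By the local limit theorem for Poisson variables, Proposition~\ref{propsaddle}(ii) then says
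that $\Psi_n*\varphi\to\Psi*\varphi$ pointwise. The translates of $\varphi$ span a dense subspace of
$L^1(\mathbb R^q)$, and $0\leq\Psi_n\leq1$. Hence the average of $\Psi_n$ on any cube converges to that of
$\Psi$. Finally, $\Psi_n$ is monotone in each variable and $\Psi$ is continuous, so $\Psi_n\to\Psi$ locally
uniformly. We evaluate at the point with coordinates $(\ell_j'-t)/n^{1/4}$ to conclude.
\end{proof}

\section*{Conclusion}

Our results do not cover all descent classes. Theorem~\ref{thfact} holds in a disc whose radius is the
inverse of the longest run, and this is too small when the typical run is much longer than $\sqrt n$, or
when many descending runs exceed $\sqrt n$. We expect that $\Phi$ still gives the right centering in these
cases, but a proof would need a continuation of the product formula beyond this disc.

For signed permutations, we have only treated snakes, and only through the word $\pi_1\cdots\pi_n$. One can
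ask the same questions for all descent classes of types $B$ and $D$, and for the pair of shapes given by
the Robinson--Schensted correspondence of type $B$. It would also be interesting to know whether a product
formula survives when permutations are weighted by crossings, as in the $q$-analogs $Q_n(t,q)$ of
\cite{JV}.

\end{document}
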